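\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{plain}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]
  {\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}
  {\end{repinner}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\dfc}{def}
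\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Flt}{Flt}

\begin{document}

\title{Dimension-free flatness and the degree of Ehrhart $h^*$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree of the $h^*$-polynomial of a polytope detects the first dilate with an interior lattice point.
We prove that a lattice $d$-polytope whose $h^*$-polynomial has degree at most $(1-\eps)d$ has lattice width $O(\eps^{-1}\log^2(2/\eps))$, with a constant that does not depend on $d$.
The bound is optimal up to the logarithmic factor, and it extends to rational polytopes.
More generally, we characterize the lattice polytopes whose covering radius is proportional to their dimension.
They are those with exponentially many lattice directions of bounded width, and also those with a lattice projection of proportional dimension and at most exponential normalized volume.
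As an application, the $h^*$-vectors of lattice polytopes whose widths tend to infinity, however slowly compared with the dimension, have the large deviation profile of the Eulerian numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P\subset\R^d$ be a rational polytope of dimension $d\ge1$, and let $q$ be its \emph{denominator}, the least positive integer for which $qP$ has integer vertices.
By a theorem of Ehrhart~\cite{Ehrhart},
\[
\Ehr(P;z):=1+\sum_{t\ge1}|tP\cap\Z^d|\,z^t=\frac{h^*(P;z)}{(1-z^q)^{d+1}}
\]
for a polynomial $h^*(P;z)=\sum_i h^*_i(P)z^i$ of degree $s<q(d+1)$, whose coefficients are nonnegative~\cite{Stanley}.
The \emph{codegree} $\ell:=q(d+1)-s$ is the least positive integer such that $\ell P$ has an interior lattice point~\cite[Proposition~4.6]{BBV}.
It is the shift in the decomposition
\[
(1+z+\dots+z^{\ell-1})\,h^*(P;z)=a(z)+z^\ell b(z)
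\]
of Stapledon~\cite{Stapledon} and of Beck, Braun, and Vindas-Mel\'endez~\cite{BBV}, from which the inequalities of Hibi and Stanley follow.
This paper asks what a large codegree says about the geometry of $P$, a question raised for lattice polytopes by Batyrev and Nill~\cite{BatyrevNill}.

One expects $P$ to be thin.
For $u\in\Z^d$ let $w_P(u):=\max_{x,y\in P}\langle u,x-y\rangle$.
The \emph{lattice width} $\lw(P)$ is the minimum of $w_P(u)$ over $u\neq0$.
The \emph{covering radius} $\mu(P)$ is the least $t$ with $tP+\Z^d=\R^d$.
Our first main result relates the degree to the width.
Here and below, $C$ is an absolute constant.

\begin{reptheorem}{thm:degree}
Every rational $d$-polytope $P$ with denominator $q$ and lattice width $w$ satisfies
\[
q(d+1)-1-\deg h^*(P;z)\ \le\ \mu(P)\ \le\ C\,\frac{d}{w}\,\log^2(2qw)\,.
\]
\end{reptheorem}

For dilated standard simplices the left-hand side equals $\lfloor d/w\rfloor$, so the bound is optimal up to the factor $C\log^2(2qw)$.
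The point is that this factor does not involve the dimension.
For example, all lattice polytopes with $\deg h^*(P;z)\le0.99\,d$ have lattice width below one absolute constant.

Our second main result describes the structure of such polytopes.
The hypothesis of the next two theorems holds whenever $\deg h^*(P;z)\le(1-\eps)d$.

\begin{reptheorem}{thm:directions}
Let $P$ be a lattice $d$-polytope with $\mu(P)\ge\eps d$, where $0<\eps\le1$.
Then more than $\exp(\eps^2d/25)$ vectors $u\in\Z^d$ satisfy
\[
w_P(u)\le C\eps^{-1}\log^2(2/\eps)\,.
\]
\end{reptheorem}

\begin{reptheorem}{thm:projection}
Let $P$ be a lattice $d$-polytope with $\mu(P)\ge\eps d$, where $0<\eps\le1$.
Then $P$ has a lattice projection onto a $k$-polytope $Q$ such that
\[
k\ge\frac{\eps^2d}{C\log(2/\eps)}
\qquad\text{and}\qquad
\Vol(Q)^{1/k}\le C\eps^{-5}\log^3(2/\eps)\,,
\]
where $\Vol$ is the normalized volume.
\end{reptheorem}

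Both theorems have converses (Corollary~\ref{cor:equivalence}), so they characterize the lattice polytopes whose covering radius is proportional to their dimension.
Theorem~\ref{thm:degree} also determines the coarse shape of the whole $h^*$-vector of a wide polytope (Corollary~\ref{cor:eulerian}).

Earlier work treats the two ends of the range of codegrees.
Near the top end, Haase, Nill, and Payne~\cite{HNP} proved that a lattice polytope with $d>(s^2+19s-4)/2$ has lattice width one, that is, it projects onto a unimodular simplex of positive dimension.
Sharper forms of this Cayley theorem are studied in~\cite{DickensteinNill,Higashitani,KnupferNill}.
Di Rocco, Haase, Nill, and Paffenholz~\cite{DHNP} obtained width one when the $\mathbb Q$-codegree, which is at most $\ell$, is at least $(d+2)/2$.
They pointed out that the general relation between this invariant and the width was not understood.
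Width one cannot be expected for $\ell\le d/2$, as twice a standard simplex shows.
Theorem~\ref{thm:projection} replaces the unimodular simplex by a polytope of at most exponential volume, and it applies for every $\eps>0$.
Our constants are not explicit, so we do not recover width one near the top end.

At the other end is the flatness theorem $\mu(K)\lw(K)\le\Flt(d)$ for arbitrary convex bodies $K\subset\R^d$; see~\cite{KannanLovasz,Banaszczyk,BLPS}.
Reis and Rothvoss~\cite{ReisRothvoss} proved that $\Flt(d)$ is at most $d$ times a power of $\log d$.
They also proved the corresponding statement for volumes of projections.
For $\mu(P)\ge\eps d$, the flatness theorem bounds the width by $\Flt(d)/(\eps d)$, and we know of no bound on this quantity that is uniform in $d$.
Theorem~\ref{thm:directions} in turn implies $\Flt(d)=O(d\log^2d)$, and removing the logarithm from Theorem~\ref{thm:degree} is equivalent to proving $\Flt(d)=O(d)$ (Section~\ref{sec:flatness}).

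Our proofs rest on the following observation.
To show that $\mu(P)=o(d)$ for a \emph{lattice} polytope $P$, it suffices to cover a fraction $e^{-o(d)}$ of the torus $\R^d/\Z^d$ by a dilate $tP$ with $t=o(d)$.
The rest is reached by adding multiples of a few vertices, thanks to concentration of measure.
We can therefore afford exponential losses, and this lets us replace $P-P$ by a body at bounded distance from an ellipsoid.
The other ingredients are classical.
The replacement is Milman's isomorphic symmetrization~\cite{Milman}, and the Gaussian argument follows Banaszczyk~\cite{Banaszczyk}.
We pass from $P-P$ to $P$ with Ruzsa's triangle inequality~\cite[Section~2.3]{TaoVu}.
The use of stable lattices in Theorem~\ref{thm:projection} follows~\cite{RegevSD,ReisRothvoss}.

Section~\ref{sec:setup} fixes notation.
Section~\ref{sec:torus} reduces the covering radius to an estimate at exponential scale.
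Section~\ref{sec:main} proves Theorems~\ref{thm:directions}, \ref{thm:degree}, and~\ref{thm:projection}.
Section~\ref{sec:applications} contains the converses and the applications.

\section{Set-Up and Notation}\label{sec:setup}

The letter $C$ denotes positive absolute constants that may change from line to line, while $c_1,c_2,c_3\ge1$ are fixed absolute constants.
Logarithms are natural.

A \emph{convex body} is a compact convex subset of $\R^d$ with nonempty interior.
It is \emph{symmetric} if it equals its negative.
A symmetric body $B$ has a norm $\|\cdot\|_B$ and a polar body $B^\circ$.
We define $w_K$, $\lw(K)$, and $\mu(K)$ for a convex body $K$ as we did for polytopes, and we put
\[
\nu_K(\sigma):=\bigl|\{u\in\Z^d: w_K(u)\le\sigma\}\bigr|=\bigl|\Z^d\cap\sigma(K-K)^\circ\bigr|\,.
\]
The zero vector is counted, so $\nu_K(\sigma)>1$ if and only if $\lw(K)\le\sigma$.
The \emph{normalized volume} of $K$ is $\Vol(K):=d!\vol(K)$.
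A \emph{lattice projection} is a linear map $\R^d\to\R^k$ that sends $\Z^d$ onto $\Z^k$.
We also use this name for the image of $K$.

Every translate of $\mu(K)K$ contains a lattice point.
Moreover, $\mu(K)K$ contains a measurable fundamental domain for $\Z^d$.

\begin{lemma}\label{lem:codegree}
A rational polytope $P$ of codegree $\ell$ satisfies $\ell-1\le\mu(P)$.
\end{lemma}

\begin{proof}
Let $t=\lfloor\mu(P)\rfloor+1$, and let $x$ be an interior point of $(t-\mu(P))P$.
Then $x+\mu(P)P$ lies in the interior of $tP$ and contains a lattice point.
Hence $\ell\le t$.
\end{proof}

\begin{example}\label{ex:simplex}
Let $\Delta_d:=\conv\{0,e_1,\dots,e_d\}$, and let $w>0$ be rational.
The dilate $t\Delta_d$ has an interior lattice point exactly when $t>d$.
So $P=w\Delta_d$ has lattice width $w$, covering radius $d/w$, and $\ell-1=\lfloor d/w\rfloor$.

The cube $[0,1]^d$ has the same lattice width as $\Delta_d$, but its covering radius is $1$.
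The number of thin directions tells the two apart.
We have $\nu_{\Delta_d}(1)=2^{d+1}-1$, whereas $\nu_{[0,1]^d}(\sigma)\le(2d+1)^\sigma$ for every positive integer $\sigma$.
\end{example}

Let $\T:=\R^d/\Z^d$, let $\pi:\R^d\to\T$ be the quotient map, and let $m$ be the Haar probability measure on $\T$.
The \emph{deficiency} of a convex body $X\subset\R^d$ is
\[
\dfc(X):=-\log m(\pi(X))\ \ge\ 0\,.
\]
It is invariant under translations, and it does not increase when $X$ grows.
Let $N(X,Y)$ be the least number of translates of $Y$ that cover $X$.
Then
\begin{equation}\label{eq:cover}
\dfc(Y)\le\dfc(X)+\log N(X,Y)\,.
\end{equation}

When $P$ is a lattice $d$-polytope, we translate it so that $0$ is a vertex, and we fix linearly independent vertices $v_1,\dots,v_d$.
The map
\[
\varphi:\T\to\T,\qquad \lambda\mapsto\sum_i\lambda_iv_i\,,
\]
is a surjective homomorphism, so $m(\varphi^{-1}(A))=m(A)$ for every measurable $A\subseteq\T$.
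By convexity,
\begin{equation}\label{eq:phi}
\varphi(\lambda)\in\pi(tP)\qquad\text{whenever $\lambda\in\R^d_{\ge0}$ and $\textstyle\sum_i\lambda_i\le t$.}
\end{equation}

\begin{lemma}\label{lem:start}
Let $P$ be a lattice $d$-polytope and $n$ a positive integer.
Then $\mu(P)\le d$ and $\dfc\bigl(\frac dnP\bigr)\le d\log n$.
\end{lemma}

\begin{proof}
By~\eqref{eq:phi}, the set $\varphi^{-1}\bigl(\pi(\frac dnP)\bigr)$ contains the image of $[0,1/n]^d$ in $\T$.
This image has measure $n^{-d}$, and it is all of $\T$ when $n=1$.
\end{proof}

\section{Covering the Torus}\label{sec:torus}

\subsection{Concentration along a lattice simplex}

We use McDiarmid's inequality~\cite{McDiarmid} in the following form.
Suppose that a measurable function $f$ of $d$ independent random variables changes by at most $1$ when one variable is changed.
Then for $a\ge0$, each of the events $f\ge\E f+a$ and $f\le\E f-a$ has probability at most $e^{-2a^2/d}$.

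The next lemma is the step in which integrality of the vertices is essential.
The bound $\log2$ holds for all convex bodies, as observed in~\cite{GMR}.

\begin{lemma}\label{lem:concentration}
Let $P$ be a lattice $d$-polytope and $0<2t<\mu(P)$.
Then
\[
\dfc(tP)\ge\max\left\{\log2,\ \frac{(\mu(P)-2t)^2}{2d}\right\}.
\]
\end{lemma}

\begin{proof}
Put $A:=\pi(tP)$ and $D:=\dfc(tP)$.
If $m(A)>1/2$, then $A$ meets $x-A$ for every $x\in\T$.
This gives $\pi(2tP)=A+A=\T$, contrary to $2t<\mu(P)$.
So $D\ge\log2$.

Now fix $x\in\T$.
The compact sets $A_1:=\varphi^{-1}(A)$ and $A_2:=\varphi^{-1}(x-A)$ both have measure $e^{-D}$.
For $\lambda\in\T$, let $f(\lambda)$ be the least number of coordinates in which $\lambda$ differs from a point of $A_1$.
The sublevel sets of $f$ are compact, and McDiarmid's inequality applies to $f$.
Since $f$ vanishes on $A_1$, we get $e^{-D}\le e^{-2(\E f)^2/d}$, that is, $\E f\le\sqrt{dD/2}$.
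Let $r$ be the minimum of $f$ on $A_2$.
If $r>\E f$, then likewise $e^{-D}\le e^{-2(r-\E f)^2/d}$.
In either case $r\le\sqrt{2dD}$.

Choose $\lambda\in A_1$ and $\lambda'\in A_2$ that differ in $r$ coordinates.
The representative of $\lambda'-\lambda$ in $[0,1)^d$ has coordinate sum at most $r$.
By~\eqref{eq:phi}, we have $\varphi(\lambda')\in\varphi(\lambda)+\pi(rP)$.
Therefore
\[
x\in\varphi(\lambda')+A\subseteq A+\pi(rP)+A\subseteq\pi\bigl((2t+\sqrt{2dD})P\bigr)\,.
\]
As $x$ was arbitrary, $\mu(P)\le2t+\sqrt{2dD}$.
\end{proof}

\subsection{Passing to the difference body}

Ruzsa's triangle inequality shows that the cost of asymmetry decays exponentially under dilation.

\begin{lemma}\label{lem:ruzsa}
For every convex body $K$ and every positive integer $j$,
\[
\dfc(jK)\le\dfc(K-K)+2^{1-j}\dfc(K)\,.
\]
\end{lemma}

\begin{proof}
Let $X,Y\subseteq\T$ be compact, and put $Z:=X+Y$.
If $z=x-x'$ with $x,x'\in X$, then $Z\cap(Z+z)$ contains $x+Y$.
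Hence
\[
m(Z)^2=\int_\T m\bigl(Z\cap(Z+z)\bigr)\,dz\ \ge\ m(X-X)\,m(Y)\,.
\]
Take $X=\pi(K)$ and $Y=\pi(jK)$.
By convexity $Z=\pi((j+1)K)$, and so
\[
\dfc((j+1)K)\le\tfrac12\dfc(K-K)+\tfrac12\dfc(jK)\,.
\]
The claim follows by induction on $j$.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $P$ be a lattice $d$-polytope with $\mu(P)\ge\eps d$, where $0<\eps\le1$.
Then there is an integer $n$ with $4\le n\le C\eps^{-1}\log(2/\eps)$ such that
\[
\dfc\Bigl(\frac dn(P-P)\Bigr)\ \ge\ \frac13+\frac{\eps^2d}{20}\,.
\]
\end{prop}

\begin{proof}
Let $j$ be the least positive integer with $800\,j\,2^{-j}\le\eps^3$.
Then $j\le C\log(2/\eps)$.
Put $n:=\lceil4j/\eps\rceil\le5j/\eps$ and $t:=d/n$.
Since $2jt\le\eps d/2$, Lemma~\ref{lem:concentration} gives
\[
\dfc(jtP)\ge\max\left\{\log2,\ \frac{\eps^2d}{8}\right\}\ge\frac{\log2}{2}+\frac{\eps^2d}{16}\ge\frac13+\frac{\eps^2d}{16}\,.
\]
On the other hand, Lemmas~\ref{lem:ruzsa} and~\ref{lem:start} give
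\[
\dfc(jtP)\le\dfc(t(P-P))+2^{1-j}d\log n\,.
\]
Finally, $2^{1-j}\log n\le10\,j\,2^{-j}/\eps\le\eps^2/80$, and $\frac1{16}-\frac1{80}=\frac1{20}$.
\end{proof}

\section{Dimension-Free Flatness}\label{sec:main}

\subsection{Set-up}

We quote three results.
Ellipsoids are centered at the origin, and $G$ denotes a standard Gaussian vector in $\R^d$.
The first result combines a theorem of Figiel and Tomczak-Jaegermann with Pisier's bound on the $K$-convexity constant.

\begin{theorem}[{\cite[Theorems~2.5 and~3.11]{Pisier}}]\label{thm:ell}
Let $B\subset\R^d$ be a symmetric convex body with $E\subseteq B\subseteq\rho E$ for some ellipsoid $E$.
Then there is an invertible matrix $M$ with
\[
\E\|MG\|_B\cdot\E\|M^{-\mathsf T}G\|_{B^\circ}\le c_1\,d\log(2\rho)\,.
\]
\end{theorem}

The second is Pisier's theorem on regular ellipsoids, with exponent $1$.

\begin{theorem}[{\cite[Corollary~7.16]{Pisier}}]\label{thm:regular}
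For every symmetric convex body $S\subset\R^d$ there is an ellipsoid $E$ such that for all $r\ge1$,
\[
\max\bigl\{N(S,rE),\ N(E,rS),\ N(S^\circ,rE^\circ),\ N(E^\circ,rS^\circ)\bigr\}\le e^{c_2d/r}\,.
\]
\end{theorem}

The third is needed only for Theorem~\ref{thm:projection}.
A lattice in a Euclidean space is \emph{stable} if it has determinant $1$ and all its sublattices have determinant at least $1$.
Write $R(\Lambda)$ for the largest Euclidean distance from a point in the span of $\Lambda$ to $\Lambda$.
Regev and Stephens-Davidowitz bounded $R(\Lambda)/\sqrt{\rank\Lambda}$ for stable $\Lambda$ by a constant times the slicing constant, and Klartag and Lehec proved that the slicing constant is bounded.

\begin{theorem}[{\cite[Section~6]{RegevSD}, \cite{KlartagLehec}}]\label{thm:stable}
Every stable lattice $\Lambda$ satisfies $R(\Lambda)\le c_3\sqrt{\rank\Lambda}$.
\end{theorem}

\subsection{Transference at exponential scale}

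We first treat bodies that are close to an ellipsoid.

\begin{lemma}\label{lem:fourier}
Let $B$ and $\rho$ be as in Theorem~\ref{thm:ell}, and let $t>0$.
Then
\[
\dfc(tB)\le\frac14+\log\Bigl|\Z^d\cap\frac{Cd\log(2\rho)}{t}\,B^\circ\Bigr|\,.
\]
\end{lemma}

\begin{proof}
Put $\eta:=1/20$, and scale the matrix $M$ of Theorem~\ref{thm:ell} so that $\E\|MG\|_B=\eta^2t$.
Let $g$ be the square root of the density of $MG$.
With the convention $\hat g(u)=\int g(x)e^{-2\pi i\langle u,x\rangle}dx$, the function $\hat g^{\,2}$ is the density of $M^{-\mathsf T}G/(4\pi)$.
Put $V:=bB^\circ$, where $b:=\eta^{-4}c_1d\log(2\rho)/t$.
By Markov's inequality,
\[
\int_{\R^d\setminus tB}g^2\le\eta^2
\qquad\text{and}\qquad
\int_{\R^d\setminus V}\hat g^{\,2}\le\eta^2\,.
\]
Define $f\in L^2(\R^d)$ by $\hat f=\mathbf 1_V\,\hat g$.
Plancherel's theorem gives $\|f\|_2\le1$ and $\|f-g\|_2\le\eta$.
So $F:=|f|^2$ satisfies
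\[
\int_{tB}F\ge(1-2\eta)^2=0.81>e^{-1/4}\,.
\]

The function $\hat F$ vanishes outside $V-V=2V$, and $|\hat F|\le1$ everywhere.
The periodization $\Phi(x):=\sum_{y\in\Z^d}F(x+y)$ is integrable on $\T$ and has the Fourier coefficients $\hat F(u)$, $u\in\Z^d$.
Hence $\Phi\le|\Z^d\cap2V|$ almost everywhere, and
\[
e^{-1/4}\le\int_{tB}F\le\int_{\pi(tB)}\Phi\le|\Z^d\cap2V|\cdot m(\pi(tB))\,.\qedhere
\]
\end{proof}

For a general symmetric body, the factor $\log(2\rho)$ can be as large as $\log d$.
We can trade it for a small exponential loss.

\begin{prop}\label{prop:transference}
Let $S\subset\R^d$ be a symmetric convex body, $0<\delta\le1/2$, and $t>0$.
Then
\[
\dfc(tS)\le\frac14+2\delta d+\log\Bigl|\Z^d\cap\frac{Cd\log(1/\delta)}{t}\,S^\circ\Bigr|\,.
\]
\end{prop}

\begin{proof}
Let $E$ be the ellipsoid of Theorem~\ref{thm:regular}, let $r:=c_2/\delta$, and define
\[
B:=\conv\bigl((S\cap rE)\cup r^{-1}E\bigr)\,.
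\]
Then $r^{-1}E\subseteq B\subseteq rE$.
So Lemma~\ref{lem:fourier} applies to $B$ with $\rho=r^2$, and $\log(2\rho)\le C\log(1/\delta)$.
Moreover,
\[
B\subseteq S+r^{-1}E
\qquad\text{and}\qquad
B^\circ\subseteq(S\cap rE)^\circ=\conv(S^\circ\cup r^{-1}E^\circ)\subseteq S^\circ+r^{-1}E^\circ\,.
\]
Theorem~\ref{thm:regular} therefore gives $N(B,2S)\le e^{\delta d}$ and $N(B^\circ,2S^\circ)\le e^{\delta d}$.

By the first bound and~\eqref{eq:cover},
\[
\dfc(tS)\le\dfc\bigl(\tfrac t2B\bigr)+\delta d\,.
\]
For $b>0$, the difference of two lattice points in a translate of $2bS^\circ$ lies in $4bS^\circ$.
So the second bound gives
\[
|\Z^d\cap bB^\circ|\le e^{\delta d}\,|\Z^d\cap4bS^\circ|\,.
\]
Combine these two inequalities with Lemma~\ref{lem:fourier} for $\frac t2B$.
\end{proof}

\subsection{Thin directions and the degree}

\begin{theorem}\label{thm:directions}
Let $P$ be a lattice $d$-polytope with $\mu(P)\ge\eps d$, where $0<\eps\le1$.
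Then more than $\exp(\eps^2d/25)$ vectors $u\in\Z^d$ satisfy
\[
w_P(u)\le C\eps^{-1}\log^2(2/\eps)\,.
\]
\end{theorem}

\begin{proof}
Take $n$ from Proposition~\ref{prop:reduction}.
Apply Proposition~\ref{prop:transference} with $S=P-P$, $t=d/n$, and $\delta=\eps^2/200$.
We obtain
\[
\frac13+\frac{\eps^2d}{20}\le\frac14+\frac{\eps^2d}{100}+\log\nu_P(\sigma)\,,
\]
where $\sigma=Cn\log(1/\delta)\le C\eps^{-1}\log^2(2/\eps)$.
Hence $\log\nu_P(\sigma)>\eps^2d/25$.
\end{proof}

\begin{theorem}\label{thm:degree}
Every rational $d$-polytope $P$ with denominator $q$ and lattice width $w$ satisfies
\[
q(d+1)-1-\deg h^*(P;z)\ \le\ \mu(P)\ \le\ C\,\frac{d}{w}\,\log^2(2qw)\,.
\]
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:codegree}.
For the second, suppose first that $q=1$, so that $w\ge1$.
Put $\eps:=\mu(P)/d$, which is at most $1$ by Lemma~\ref{lem:start}.
If $\eps<1/w$, there is nothing to prove.
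Otherwise we use Theorem~\ref{thm:directions}, which supplies more than one vector and hence a nonzero one.
It gives
\[
w\le C\eps^{-1}\log^2(2/\eps)\le C\eps^{-1}\log^2(2w)\,,
\]
as required.
For general $q$, apply this case to $qP$, which has lattice width $qw$ and covering radius $\mu(P)/q$.
\end{proof}

If $P$ is centrally symmetric, then $P-P$ is a translate of $2P$ and Lemma~\ref{lem:ruzsa} is not needed.
The same proofs then give both theorems with $\log$ in place of $\log^2$.

\subsection{Projections of small volume}

A sublattice $\Lambda'\subseteq\Lambda$ is \emph{primitive} if it contains all points of $\Lambda$ in its span.
In a Euclidean space, we identify $\Lambda/\Lambda'$ with the orthogonal projection of $\Lambda$ along this span.
Then $\det(\Lambda/\Lambda')=\det\Lambda/\det\Lambda'$, where the zero lattice has determinant $1$.
Only finitely many sublattices of $\Lambda$ have determinant below a given bound, so the minima below exist.

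\begin{lemma}\label{lem:filtration}
Let $\tau>0$, and let $\Lambda$ be a lattice such that $\det(\Lambda/\Lambda')\le\tau^{\rank(\Lambda/\Lambda')}$ for every primitive sublattice $\Lambda'$.
Then $R(\Lambda)\le c_3\tau\sqrt{\rank\Lambda}$.
\end{lemma}

\begin{proof}
We use induction on the rank, the case of rank $0$ being trivial.
Choose a nonzero sublattice $\Lambda_1$ for which $\tau_1:=(\det\Lambda_1)^{1/\rank\Lambda_1}$ is minimal.
Then $\Lambda_1$ is primitive and $\tau_1^{-1}\Lambda_1$ is stable.
The hypothesis for $\Lambda'=0$ gives $\tau_1\le\tau$.
So $R(\Lambda_1)^2\le c_3^2\tau^2\rank\Lambda_1$ by Theorem~\ref{thm:stable}.

The lattice $\Lambda/\Lambda_1$ inherits the hypothesis.
Rounding a point first in $\Lambda/\Lambda_1$ and then in $\Lambda_1$ shows that $R(\Lambda)^2\le R(\Lambda/\Lambda_1)^2+R(\Lambda_1)^2$, which completes the induction.
\end{proof}

\begin{theorem}\label{thm:projection}
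Let $P$ be a lattice $d$-polytope with $\mu(P)\ge\eps d$, where $0<\eps\le1$.
Then $P$ has a lattice projection onto a $k$-polytope $Q$ such that
\[
k\ge\frac{\eps^2d}{C\log(2/\eps)}
\qquad\text{and}\qquad
\Vol(Q)^{1/k}\le C\eps^{-5}\log^3(2/\eps)\,.
\]
\end{theorem}

\begin{proof}
Let $S:=P-P$, which contains $P$ because $0\in P$.
Take $n$ from Proposition~\ref{prop:reduction}, and put
\[
t:=\frac dn\,,\qquad \delta:=\frac{\eps^2}{40\log(2n)}\,,\qquad r:=\frac{c_2}{\delta}\,,\qquad \tau:=\frac{t}{2c_3r\sqrt d}\,.
\]
Let $E$ be the ellipsoid of Theorem~\ref{thm:regular} for $S$.
Throughout this proof we use the inner product whose unit ball is $E$.

Choose a sublattice $\Lambda\subseteq\Z^d$, possibly zero, that minimizes $\tau^{-\rank\Lambda}\det\Lambda$.
It is primitive.
Put $k:=d-\rank\Lambda$.
Comparing $\Lambda$ with its sublattices shows that it satisfies the hypothesis of Lemma~\ref{lem:filtration}.
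Comparing it with $\Z^d$ gives
\begin{equation}\label{eq:det}
\det(\Z^d/\Lambda)\ge\tau^k\,.
\end{equation}
Let $Q\subset\R^k$ be the image of $P$ under a lattice projection whose kernel is the span of $\Lambda$.
It is a lattice $k$-polytope.

We first bound $k$ from below.
By Lemma~\ref{lem:filtration}, $R(\Lambda)\le t/(2r)$.
So $\pi\bigl(\frac t{2r}E\bigr)$ contains the kernel of the induced map $\T\to\R^k/\Z^k$.
Put $X:=\frac t{2r}E+\frac t2P$.
Then $\pi(X)$ contains the full preimage in $\T$ of the image of $\frac t2Q$ in $\R^k/\Z^k$.
Since $\frac t2\ge\frac k{2n}$, Lemma~\ref{lem:start} for $Q$ gives
\[
\dfc(X)\le k\log(2n)\,,
\]
which also holds if $k=0$.
Further, $N(X,tS)\le N(E,rS)\le e^{\delta d}$.
By Proposition~\ref{prop:reduction} and~\eqref{eq:cover},
\[
\frac{\eps^2d}{20}\le\dfc(tS)\le k\log(2n)+\delta d\,.
\]
As $\delta\le\eps^2/40$, we conclude that $k\ge\delta d$.
This is the required bound, because $\log(2n)\le C\log(2/\eps)$.

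We now bound the volume.
We have $N(S,rE)\le e^{\delta d}\le e^k$.
So the orthogonal projection of $P$ along the span of $\Lambda$ is covered by at most $e^k$ balls of dimension $k$ and radius $r$.
Each of them has volume at most $\bigl(r\sqrt{2\pi e/k}\bigr)^k$.
Using~\eqref{eq:det} and $k!\le k^k$, we get
\[
\Vol(Q)^{1/k}\le\frac{k\,e\,r\sqrt{2\pi e/k}}{\tau}\le C\,r^2n\sqrt{\frac kd}\le C\,r^2n\,.
\]
Finally, $r\le C\eps^{-2}\log(2/\eps)$ and $n\le C\eps^{-1}\log(2/\eps)$.
\end{proof}

If $P$ is a rational polytope with denominator $q$ and $\deg h^*(P;z)\le(1-\eps)qd$, then Lemma~\ref{lem:codegree} gives $\mu(qP)\ge\eps d$.
So Theorems~\ref{thm:directions} and~\ref{thm:projection} apply to $qP$.

\section{Applications}\label{sec:applications}

\subsection{Polytopes of Large Covering Radius}

The converses of Theorems~\ref{thm:directions} and~\ref{thm:projection} hold for all convex bodies.
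Part~(a) below is the volume bound of Kannan and Lov\'asz~\cite{KannanLovasz}, and part~(b) is a dimension count.

\begin{prop}\label{prop:converse}
Let $K\subset\R^d$ be a convex body.
\begin{enumerate}
\item[(a)] If $Q$ is a lattice projection of $K$ of dimension $k\ge1$, then $k\le e\,\mu(K)\Vol(Q)^{1/k}$.
\item[(b)] If $\sigma>0$ and $p:=\lfloor18\,\sigma\mu(K)\rfloor$, then $\nu_K(\sigma)\le\frac43\binom{d+p}{d}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\mu:=\mu(K)$.
For (a), the lattice translates of $\mu Q$ cover $\R^k$, so $\mu^k\Vol(Q)\ge k!\ge(k/e)^k$.

For (b), let $F\subseteq\mu K$ be a fundamental domain for $\Z^d$.
The functions $\chi_u(x):=e^{2\pi i\langle u,x\rangle}$ with $u\in\Z^d$ are orthonormal in $L^2(F)$.
If $w_K(u)\le\sigma$, then the values of $2\pi\langle u,x\rangle$ on $F$ lie in an interval of length $2\pi\sigma\mu$.
Taylor expansion at its midpoint gives a polynomial in $x$ of degree at most $p$ that differs from $\chi_u$ on $F$ by at most
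\[
\frac{(\pi\sigma\mu)^{p+1}}{(p+1)!}\le\Bigl(\frac{e\pi\sigma\mu}{p+1}\Bigr)^{p+1}\le\frac12\,.
\]
So the orthogonal projection of $\chi_u$ to the space of polynomials of degree at most $p$ has squared norm at least $3/4$.
By Bessel's inequality, these squared norms sum to at most the dimension $\binom{d+p}d$ of that space.
\end{proof}

\begin{corollary}\label{cor:equivalence}
Let $P_d$ be a lattice $d$-polytope for each $d$ in an infinite set.
As $d\to\infty$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu(P_d)=o(d)$;
\item[(ii)] $\log\nu_{P_d}(\sigma)=o(d)$ for every fixed $\sigma>0$;
\item[(iii)] for every fixed $V\ge1$, the largest dimension $k$ of a lattice projection $Q$ of $P_d$ with $\Vol(Q)\le V^k$ is $o(d)$.
\end{enumerate}
These conditions hold if $\lw(P_d)\to\infty$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:converse}, (i) implies (ii) and (iii), since $\log\binom{d+p}{d}=o(d)$ when $p=o(d)$.
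If (i) fails, then $\mu(P_d)\ge\eps d$ along a subsequence for some fixed $\eps>0$.
Then (ii) fails by Theorem~\ref{thm:directions}, and (iii) fails by Theorem~\ref{thm:projection}.
The last assertion follows from Theorem~\ref{thm:degree}.
\end{proof}

\subsection{The Shape of the $h^*$-Vector}

In a fixed dimension, the normalized $h^*$-polynomials of large dilates of a lattice polytope approach the Eulerian polynomial~\cite{BrentiWelker,BeckStapledon}.
Nill~\cite{Nill} recently proved that the $h^*$-polynomial is real-rooted once the lattice width exceeds a constant depending on the dimension.
We obtain a coarser statement in which the required width does not depend on the dimension.
Put $\psi(z):=(z-1)/\log z$ for $z>0$, with $\psi(1):=1$.

\begin{prop}\label{prop:profile}
Let $P$ be a rational $d$-polytope with denominator $q$.
Then for all $z>0$,
\[
\left|\,\log\frac{h^*(P;z)}{h^*(P;1)}-(d+1)\log\psi(z^q)\right|\le(\mu(P)+1)\,|\log z|\,.
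\]
\end{prop}

\begin{proof}
Write $\mu:=\mu(P)$, and let $\cone(P)\subset\R^{d+1}$ be the cone over $P\times\{1\}$.
Choose a point $v\in P$ and a fundamental domain $F_0\subseteq\mu P$ for $\Z^d$.
Then
\[
F:=\{(x+av,\ \mu+a): x\in F_0,\ 0\le a<1\}
\]
is a fundamental domain for $\Z^{d+1}$.
It lies in $\cone(P)$, and its points have last coordinate between $0$ and $\mu+1$.
For $0<z<1$ put
\[
J:=\int_{\cone(P)}z^{y_{d+1}}\,dy=\frac{\Vol(P)}{|\log z|^{d+1}}\,.
\]
Let $\Ehr(\operatorname{int}P;z)$ be the generating function of the interior lattice points of the dilates of $P$.

The sets $x+F$, for $x\in\cone(P)\cap\Z^{d+1}$, are disjoint subsets of $\cone(P)$.
Also, every interior point $y$ of $\cone(P)$ lies in $x-F$ for some $x\in\Z^{d+1}$.
This $x$ lies in $y+F$, so it is an interior point too.
These two facts give
\[
z^{\mu+1}J\le\Ehr(\operatorname{int}P;z)\le\Ehr(P;z)\le z^{-\mu-1}J\,.
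\]
Multiply by $(1-z^q)^{d+1}$, and note that $(1-z^q)^{d+1}J=q^{d+1}\Vol(P)\,\psi(z^q)^{d+1}$.
Letting $z\to1$ shows that $h^*(P;1)=q^{d+1}\Vol(P)$, and the claim for $z<1$ follows.

By Ehrhart--Macdonald reciprocity~\cite{Macdonald},
\[
(1-z^q)^{d+1}\Ehr(\operatorname{int}P;z)=z^{q(d+1)}h^*(P;1/z)\,.
\]
Since $\psi(z^{-q})=z^{-q}\psi(z^q)$, the same bounds give the claim for $1/z$.
\end{proof}

Let $I(x):=\sup_{\theta\in\R}\bigl(\theta x-\log\psi(e^\theta)\bigr)$ be the Cram\'er rate function of the uniform distribution on $[0,1]$.
It is finite, continuous, and strictly convex on $(0,1)$, it is infinite elsewhere, and $I(x)=I(1-x)$.

\begin{corollary}\label{cor:eulerian}
Let $P_d$ be lattice $d$-polytopes that satisfy the conditions of Corollary~\ref{cor:equivalence}, for example with $\lw(P_d)\to\infty$.
Then for all $0\le\alpha<\beta\le1$,
\[
\lim_{d\to\infty}\ \frac1d\,\log\sum_{\alpha d\le i\le\beta d}\frac{h^*_i(P_d)}{\Vol(P_d)}\ =\ -\inf_{\alpha<x<\beta}I(x)\,.
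\]
\end{corollary}

\begin{proof}
Let $H_d$ be the random variable that equals $i$ with probability $h^*_i(P_d)/\Vol(P_d)$.
By Proposition~\ref{prop:profile} and condition~(i),
\[
\frac1d\log\E\,e^{\theta H_d}\longrightarrow\log\psi(e^\theta)\qquad\text{for every }\theta\in\R\,.
\]
The limit is finite and differentiable on $\R$.
So the G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DemboZeitouni} shows that $H_d/d$ satisfies the large deviation principle with rate function $I$.
The infima of $I$ over $(\alpha,\beta)$ and over $[\alpha,\beta]$ agree, and the claim follows.
\end{proof}

The corollary applies to the unit cubes, whose $h^*$-coefficients are the Eulerian numbers.
Thus, at exponential scale, the $h^*$-vector of every wide lattice polytope has the same symmetric and log-concave profile as the Eulerian numbers.
No fixed lower bound on the width suffices.
Indeed, for a fixed integer $w$ and $P_d=w\Delta_d$, Example~\ref{ex:simplex} shows that the sum vanishes for large $d$ when $\alpha>1-1/w$.

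\subsection{The Flatness Constant}\label{sec:flatness}

Let $\Flt(d)$ be the supremum of $\mu(K)\lw(K)$ over all convex bodies $K\subset\R^d$.
Lattice polytopes already detect this constant up to a factor of $3$.

\begin{prop}\label{prop:hull}
For every convex body $K\subset\R^d$ with $\mu(K)=1$ there is a lattice $d$-polytope $P$ with $\mu(P)\ge1/3$ and $\lw(P)\ge\lw(K)$.
\end{prop}

\begin{proof}
Let $P:=\conv(3K\cap\Z^d)$.
Fix $u\in\R^d$, and let $[a,b]$ be the range of $\langle u,\cdot\rangle$ on $K$.
For every $x\in K$, the set $2x+K\subseteq3K$ contains a lattice point.
So $\langle u,\cdot\rangle$ takes on $P$ a value at least $2b+a$ and a value at most $2a+b$.
These values differ by at least $b-a$.
Hence $P$ is $d$-dimensional and $\lw(P)\ge\lw(K)$.
Finally, $\mu(P)\ge\mu(3K)=1/3$.
\end{proof}

Theorem~\ref{thm:directions} with $\eps=1/(3d)$ now gives $\Flt(d)\le Cd\log^2(2d)$.
This is a bound of the type proved by Reis and Rothvoss~\cite{ReisRothvoss}, and we do not claim to improve the flatness constant.
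Proposition~\ref{prop:hull} also shows that the bound $\mu(P)\le Cd/\lw(P)$ holds for all lattice polytopes if and only if $\Flt(d)=O(d)$.
We do not know whether the logarithmic factor in Theorem~\ref{thm:degree} can be removed.

\begin{thebibliography}{99}

\bibitem{Banaszczyk}
W.~Banaszczyk, \emph{Inequalities for convex bodies and polar reciprocal lattices in $\R^n$. II. Application of $K$-convexity}, Discrete Comput. Geom. \textbf{16} (1996), 305--311.

\bibitem{BLPS}
W.~Banaszczyk, A.~E. Litvak, A.~Pajor, and S.~J. Szarek, \emph{The flatness theorem for nonsymmetric convex bodies via the local theory of Banach spaces}, Math. Oper. Res. \textbf{24} (1999), 728--750.

\bibitem{BatyrevNill}
V.~Batyrev and B.~Nill, \emph{Multiples of lattice polytopes without interior lattice points}, Mosc. Math. J. \textbf{7} (2007), 195--207.

\bibitem{BBV}
M.~Beck, B.~Braun, and A.~R. Vindas-Mel\'endez, \emph{Decompositions of Ehrhart $h^*$-polynomials for rational polytopes}, Discrete Comput. Geom. \textbf{68} (2022), 50--71.

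\bibitem{BeckStapledon}
M.~Beck and A.~Stapledon, \emph{On the log-concavity of Hilbert series of Veronese subrings and Ehrhart series}, Math. Z. \textbf{264} (2010), 195--207.

\bibitem{BrentiWelker}
F.~Brenti and V.~Welker, \emph{The Veronese construction for formal power series and graded algebras}, Adv. in Appl. Math. \textbf{42} (2009), 545--556.

\bibitem{DemboZeitouni}
A.~Dembo and O.~Zeitouni, \emph{Large deviations techniques and applications}, second ed., Springer, 1998.

\bibitem{DickensteinNill}
A.~Dickenstein and B.~Nill, \emph{A simple combinatorial criterion for projective toric manifolds with dual defect}, Math. Res. Lett. \textbf{17} (2010), 435--448.

\bibitem{DHNP}
S.~Di~Rocco, C.~Haase, B.~Nill, and A.~Paffenholz, \emph{Polyhedral adjunction theory}, Algebra Number Theory \textbf{7} (2013), 2417--2446.

\bibitem{Ehrhart}
E.~Ehrhart, \emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. Paris \textbf{254} (1962), 616--618.

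\bibitem{GMR}
V.~Guruswami, D.~Micciancio, and O.~Regev, \emph{The complexity of the covering radius problem}, Comput. Complexity \textbf{14} (2005), 90--121.

\bibitem{HNP}
C.~Haase, B.~Nill, and S.~Payne, \emph{Cayley decompositions of lattice polytopes and upper bounds for $h^*$-polynomials}, J. Reine Angew. Math. \textbf{637} (2009), 207--216.

\bibitem{Higashitani}
A.~Higashitani, \emph{Lattice simplices of maximal dimension with a given degree}, Michigan Math. J. \textbf{68} (2019), 193--210.

\bibitem{KannanLovasz}
R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. (2) \textbf{128} (1988), 577--602.

\bibitem{KlartagLehec}
B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. \textbf{35} (2025); arXiv:2412.15044.

\bibitem{KnupferNill}
J.~Knupfer and B.~Nill, \emph{Decomposing Gorenstein polytopes of large index}, preprint (2026), arXiv:2609.18873.

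\bibitem{Macdonald}
I.~G. Macdonald, \emph{Polynomials associated with finite cell-complexes}, J. London Math. Soc. (2) \textbf{4} (1971), 181--192.

\bibitem{McDiarmid}
C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in combinatorics, 1989, London Math. Soc. Lecture Note Ser., vol.~141, Cambridge Univ. Press, 1989, pp.~148--188.

\bibitem{Milman}
V.~D. Milman, \emph{Isomorphic symmetrizations and geometric inequalities}, Geometric aspects of functional analysis (1986/87), Lecture Notes in Math., vol.~1317, Springer, 1988, pp.~107--131.

\bibitem{Nill}
B.~Nill, \emph{Lattice polytopes of large width have real-rooted (local) Ehrhart $h^*$-polynomials}, preprint (2026), arXiv:2608.03635.

\bibitem{Pisier}
G.~Pisier, \emph{The volume of convex bodies and Banach space geometry}, Cambridge Tracts in Math., vol.~94, Cambridge Univ. Press, 1989.

\bibitem{RegevSD}
O.~Regev and N.~Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. (2) \textbf{199} (2024), 1--49.

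\bibitem{ReisRothvoss}
V.~Reis and T.~Rothvoss, \emph{The subspace flatness conjecture and faster integer programming}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023; arXiv:2303.14605.

\bibitem{Stanley}
R.~P. Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. \textbf{6} (1980), 333--342.

\bibitem{Stapledon}
A.~Stapledon, \emph{Inequalities and Ehrhart $\delta$-vectors}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5615--5626.

\bibitem{TaoVu}
T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge Stud. Adv. Math., vol.~105, Cambridge Univ. Press, 2006.

\end{thebibliography}

\end{document}
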